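\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

\title{Online Fair Connection Games: Almost Tight Bounds for\\
Greedy Arrivals and Best-Response Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent How expensive can a network become if selfish agents build it from scratch? We study this question for the fair single-source connection game on undirected graphs, with the two-phase dynamics of Chekuri et al.~(EC'06). First, $n$ agents arrive one by one, and each takes her cheapest path to the root. Then they play best responses until they reach a Nash equilibrium. Charikar et al.~(SPAA'08) proved that the cost is at most $O(\log^2 n)$ times the optimum after the first phase and at most $O(\log^3 n)$ times the optimum after the second. For both ratios the best lower bound has been $\Omega(\log n)$.

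We show that both upper bounds are tight up to a factor of $2^{O(\sqrt{\log\log n})}$. Hence the two ratios are $(\log n)^{2-o(1)}$ and $(\log n)^{3-o(1)}$. In the worst case, fair cost sharing therefore makes the greedy Steiner tree algorithm worse by almost a logarithmic factor, and letting the agents improve their paths loses almost another one. Our construction grows many balanced trees over one cheap path, and it controls deviations with an estimate similar to the lateral swap argument that Bil\`o et al.~(FSTTCS'20) used for tree connection games.
\end{abstract}

\section{Introduction}
In the \emph{fair connection game} of Anshelevich et al.~\cite{ADKTWR}, agents choose paths in a weighted graph, and the users of an edge split its cost equally. If all paths lead to a common root, the game is called the \emph{single-source} or \emph{multicast} game. Its worst equilibrium can cost $n$ times the optimum. However, the standard example for this needs all agents to start on an edge that none of them would ever have bought.

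Chekuri et al.~\cite{CCLNO} therefore asked which equilibria can be reached from the empty network. In their model the agents first join one at a time and afterwards revise their paths. Charikar, Karloff, Mathieu, Naor and Saks~\cite{CKMNS} proved the upper bounds $O(\log^2 n)$ and $O(\log^3 n)$ for the two phases. Their lower bound of $\Omega(\log n)$ is of the same order as the bound for the online Steiner tree problem, where no costs are shared. So it remained open whether cost sharing or selfish rerouting causes any further asymptotic loss. This paper shows that each of them does, and it determines both exponents.

\subsection{Model, Definition, Notation}
We are given an undirected graph with edge costs $c(e)\ge 0$ and a root $r$. Each agent sits at a vertex and chooses a simple path to $r$. Several agents may share a vertex; private pendant edges of cost zero would separate them. The \emph{load} of an edge is its number of users, and each user pays the cost divided by the load. The \emph{social cost} is the total cost of the used edges. The optimum $\OPT$ is the cost of a minimum Steiner tree on $r$ and the agents.

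For an agent who is about to choose, the \emph{price} of an edge $e$ is $c(e)/(n_e+1)$, where $n_e$ counts the other users of $e$. If no agent is specified, prices refer to a newcomer. A \emph{best response} is a path of minimum total price. In the \emph{first phase}, the agents arrive in some order and each plays a best response. In the \emph{second phase}, agents who can strictly improve switch to a best response, one at a time and in some order, until a pure Nash equilibrium (NE) is reached.

Let $R_1(n)$ and $R_2(n)$ be the suprema of the social cost divided by $\OPT$ after the first and the second phase, respectively. The suprema range over all instances with $n$ agents and all orders. Thus $R_2(n)$ is the Price of Anarchy of the two-phase game.

\subsection{Related Work}
Imase and Waxman~\cite{IW} showed that the greedy algorithm for the online Steiner tree problem has the optimal competitive ratio $\Theta(\log n)$. Chekuri et al.~\cite{CCLNO} introduced the two-phase game and proved $R_2(n)=O(\sqrt n\log^2 n)$. The work closest to ours is by Charikar et al.~\cite{CKMNS}, who proved
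\begin{equation}\label{eq:known}
R_1(n)=O(\log^2 n),\qquad R_2(n)=O(\log^3 n),\qquad R_1(n),R_2(n)=\Omega(\log n).
\end{equation}
We know of no later improvement of these bounds.

Chawla et al.~\cite{CNPSU} also allow agents to leave. They show that arrivals and departures can lead to a polynomially inefficient equilibrium, whereas a designer who restores an equilibrium after every batch of events can guarantee a logarithmic ratio. For the best equilibrium, reachable or not, the Price of Stability is constant if every vertex hosts an agent~\cite{BFM}. For multicast games, the bound $O(\log n/\log\log n)$ of Li~\cite{Li} was recently improved to $O(\log\log n)$ by Mamageishvili~\cite{Mam}.

A related model is the tree connection game of Bil\`o, Friedrich, Lenzner, Melnichenko and Molitor~\cite{BFLMM}, in which an edge costs the in-degree of its endpoint. They prove that certain balanced trees are stable. To rule out lateral swaps, they compare two leaf-to-root paths level by level. One additional user changes a share $c/m$ by only $c/(m(m+1))$, and since the subtree sizes $m$ grow fast, these changes sum to less than the cost of one new edge. They do not study arrivals or reachable equilibria.

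\subsection{Our Contribution}
In Theorems~\ref{thm:one} and~\ref{thm:two} we prove
\[
R_1(n)\ge \frac{\log^2 n}{2^{O(\sqrt{\log\log n})}}
\qquad\text{and}\qquad
R_2(n)\ge \frac{\log^3 n}{2^{O(\sqrt{\log\log n})}} .
\]
Every best response played in our instances is unique, so the bounds do not depend on tie-breaking. The proofs are self-contained.

For the first phase, agents on one cheap path build almost $\log n$ balanced binary trees, each of which costs almost $\log n$ times as much as the path. A single tree grows by dyadic refinement, as in~\cite{IW}. A lateral swap argument similar to that of~\cite{BFLMM} keeps each agent on her own branch, although her total payment is much larger than the cost of her new edges. To send successive agents into different trees, we use additional load to make edge prices depend on the tree and on the location. The schedule for this relies on the strict convexity of the Euclidean norm on a high-dimensional grid. This device goes back to Behrend~\cite{Beh}, and our use of it is inspired by the induced matchings of Alon, Moitra and Sudakov~\cite{AMS}.

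For the second phase, we unload the trees step by step, so that their remaining users face high costs and pay for long new paths. Here we borrow an idea of Chawla et al.~\cite{CNPSU}: auxiliary agents make a long path look cheap and then leave it. In our model nobody may leave the game, so the main task is to turn these departures into best responses and to reuse the auxiliary agents many times.

\section{Structure and Properties of the Book Graph}\label{sec:book}
Fix a large integer $d$. All asymptotic notation in the proofs refers to $d\to\infty$. Let
\[
b=2^d,\quad \cQ=\{-b,\dots,b\}^d,\quad Q=|\cQ|,\quad \mu=b^5,\quad J=b^{14},\quad k=JQ\mu^2,
\]
\[
D=k\lceil 2\ln k\rceil,\quad s=\lceil\log_2(QD)\rceil,\quad
\kappa=1-\frac1k,\quad \lambda=2\kappa,\quad \beta=\frac1{\lambda-1},\quad
c_i=\lambda^{-i},\quad \Lambda=\kappa^{-D}.
\]
Both $\log k$ and $s$ are $\Theta(d^2)$. Moreover, $1<\beta<1.01$, $\beta\lambda=\beta+1$, $\Lambda\ge k^2$, and $2^ic_i=\kappa^{-i}\le\Lambda$ for $i\le D$.

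Take a complete binary tree with levels $0,\dots,D$. The \emph{book} consists of $r$ and the following parts.
\begin{itemize}
\item For each $q\in\cQ$, \emph{page} $q$ is a copy of the tree with vertices $(q,x)$. If node $x$ has level $i$, the edge above $(q,x)$ costs $c_i$. For $i=0$ this edge leads to $r$.
\item The \emph{spine} is a path through one further copy of each node $x$, also called $x$, in the left-to-right (in-order) sequence. Every spine edge joins a leaf to an inner node. If the inner node has level $i$, the edge costs $2c_D+c_i/D$. The spine vertex of level $0$ has a \emph{drain edge} of cost $3$ to $r$.
\item For $x$ of level $i$, a \emph{leg} of cost $\beta c_i$ joins $x$ to each $(q,x)$.
\end{itemize}
The spine costs at most $6\Lambda$. The \emph{flanks} of a node $x$ are the spine vertices directly before and after its subtree, as far as they exist. They are ancestors of $x$.

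A \emph{port} at $(q,x)$, where $x$ has level $i$, is a new vertex with an edge of cost $c_i$ to $(q,x)$ and a drain edge of cost $3c_i$ to $x$. Since $1+\beta<3$, every unused drain edge has a cheaper detour. Hence no drain edge is used in Sections~\ref{sec:book} and~\ref{sec:arrivals}, and we only have to compare paths in the book.

The agents arrive in \emph{stages} $j=0,\dots,D-1$. During stage $j$, a node of level $i$ has \emph{rank} $j-i$, and so do its copies, its legs and the page edges above its copies. There are two kinds of agents.
\begin{itemize}
\item Each page vertex $(p,x)$ of rank $0$ gets one \emph{buyer}. If $j<k$, she arrives at her own port at $(p,x)$. If $j\ge k$, she arrives at the spine vertex $x$. Her \emph{intended path} goes directly to $(p,x)$ and then up page $p$.
\item If $j\ge k$, then for each page $q$ and each node of rank $J+s$ we put a port at $(q,y)$, where $y$ is the leftmost descendant of that node of rank $J$. The agents arriving there are \emph{controllers}. Their intended path goes to $(q,y)$ and then up page $q$.
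\end{itemize}
The order of arrival and the numbers of controllers are fixed below. We prove by induction that every agent takes her intended path. When we discuss stage $j$, we divide all costs by $c_j$, so that a page edge of rank $t$ costs $\lambda^t$. The induction hypothesis gives two facts.
\begin{enumerate}
\item[(F1)] Spine edges are unused, and so are page edges and legs of negative rank. Every leg has load at most $1$.
\item[(F2)] A page edge of rank $t\ge0$ has load at least $2^t-1$. If $t<J$, it carries only buyers, so its load is at most $2^{t+1}-1$.
\end{enumerate}
For $y$ of rank $0$, the \emph{height} $h(q,y)$ is the total price of the edges of rank at least $1$ on the page path from $(q,y)$ to $r$. We begin with a lateral swap estimate similar to that of~\cite{BFLMM}.

\begin{lemma}\label{lem:lateral}
Let $x,y$ have rank $0$. Suppose that for every $t\ge1$ the edges of rank $t$ on the page paths of $(p,x)$ and $(q,y)$ have loads that differ by at most $1$. Then $h(p,x)-h(q,y)\le 4/5$. If the former load is at least $\frac32 2^t-1$ whenever the two loads differ, then $h(p,x)-h(q,y)\le 4/9$.
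\end{lemma}
\begin{proof}
If the former load is $m_t-1$, then rank $t$ contributes at most $2^t/(m_t(m_t+1))$. By (F2), the sum is at most $\sum_{t\ge1}1/(2^t+1)\le\frac13+\frac15+\frac19+\frac18<\frac45$. Under the stronger assumption it is at most $\frac49\sum_{t\ge1}2^{-t}$.
\end{proof}

To keep the loads this close, we use the \emph{balanced order} of the rank-$0$ nodes of a subtree. Encode each of them by the left and right steps that lead to it, and sort by the reversed word, with left before right. This order cycles through the nodes of any fixed rank of the subtree. So the numbers of members of a prefix below two such nodes differ by at most $1$. Also, all left children precede all right children.

Next, we bound the price of detours through the unused part of the book. Call a vertex \emph{old} if its rank is at least $0$. The \emph{cell} of a node of rank $-1$ consists of all spine and page copies of its subtree. If the parent of this node is $y$, the only neighbors of the cell are $y$, at most one flank of $y$, and the vertices $(q,y)$. A \emph{passage} is a path through a cell between two of its neighbors.

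\begin{lemma}\label{lem:cell}
A passage has price at least $2\beta/\lambda$ if both ends are on the spine, more than $\beta$ if exactly one end is on the spine, and at least $2\beta$ otherwise. In particular, every passage has price more than $1$.
\end{lemma}
\begin{proof}
Give spine vertices depth $0$ and page vertices of rank $t$ depth $\beta\lambda^t$. The cost of a leg or a page edge equals the difference of the depths of its ends, and all edges of a passage are unused. A passage with one end on the spine changes the depth by $\beta$ and also contains a spine edge. A passage between two page vertices changes the page, so it visits the spine. This gives the last two bounds.

For the first bound, let $y$ have rank $t<0$. We claim that a path between the flanks of $y$ through copies of the subtree of $y$ has price at least $2\beta\lambda^t$. If $y$ is a leaf, the path has two spine edges of cost at least $2\lambda^t$ each. If the path visits some $(q,y)$, the claim follows from the depths. Otherwise it passes through the spine vertex $y$ and crosses the subtrees of both children. By induction its price is then at least $4\beta\lambda^{t-1}\ge2\beta\lambda^t$.
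\end{proof}

\begin{lemma}\label{lem:exit}
\begin{enumerate}
\item[(a)] Let $w$ be the last spine vertex of a path to $r$, and suppose that the path continues in page $q$. Let $y$ be a node of rank $0$ that equals $w$ or is an ancestor or descendant of $w$. Then the part after $w$ has price at least $\beta\lambda/2+h(q,y)\ge1+h(q,y)$.
\item[(b)] Every path between the spine and a page vertex of rank at least $J$ has price at least $J/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $w$ have rank $t$. If $t\le0$, reaching $(q,y)$ has price at least $\beta/2$, and the next edge has price at least $1/2$. If $t\ge1$, the leg has price at least $\beta\lambda^t/2=\beta\lambda/2+\sum_{i=1}^{t-1}\lambda^i/2$. By (F2), the last sum is at least the price of the edges of ranks $1,\dots,t-1$ above $(q,y)$.

(b) The path contains a leg of some rank $t$ and page edges of all ranks $\max\{t,0\},\dots,J-1$. By (F2), each of these edges has price at least $\kappa^J/2\ge1/4$. For $t\ge1$ the leg has price at least $t/4$.
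\end{proof}

Call a state \emph{flat} if any two heights differ by at most $J/8$. In flat states the controllers behave as intended.

\begin{corollary}\label{cor:flat}
In a flat state, the page path is the unique cheapest path from any page vertex of rank at least $J$ to $r$.
\end{corollary}
\begin{proof}
The price of the page path is at most the maximum height. Any other path visits the spine. By Lemma~\ref{lem:exit}, its price is at least $J/4$ plus the minimum height.
\end{proof}

Now we can treat the buyers on the spine. The \emph{segment} of a node of rank $0$ is the subtree of its ancestor of rank $J$.

\begin{lemma}\label{lem:buyer}
Suppose that the buyer of $(p,x)$ arrives in a flat state of a stage $j\ge k$. Suppose that the buyers of page $p$ in the segment of $x$ arrive in the balanced order, and that $h(q,y)\ge h(p,x)+2$ for all $q\ne p$ and all $y$ of rank $0$ in this segment. Then her intended path is her unique best response.
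\end{lemma}
\begin{proof}
Let $h=h(p,x)$. The intended path has price $\beta\lambda+h<2.01+h$. Consider another path $P$, and let $w,q,y$ be as in Lemma~\ref{lem:exit}(a), with $y=x$ whenever possible.

Suppose that $w$ lies outside the segment. To get there, $P$ visits a page vertex of rank $J$ or uses a spine edge of cost at least $\lambda^J/D\ge J$. By Lemma~\ref{lem:exit} and flatness, its price is at least $h+J/8$. If $w$ lies in the segment and $q\ne p$, the price is at least $h+3$. So assume that $w$ lies in the segment and $q=p$. The page paths of $(p,x)$ and $(p,y)$ share all edges of rank at least $J$, and Lemma~\ref{lem:lateral} gives $h(p,y)\ge h-4/5$.

We label the old vertices as follows.
\begin{center}
\begin{tabular}{l|c||l|c}
spine vertex & label & page vertex & label\\\hline
$x$ & $0$ & copies of $x$ & $1/2$\\
flanks of $x$ & $2\beta/\lambda$ & rank at least $1$ & $1$\\
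all others & $2$ & all others & $3/2$
\end{tabular}
\end{center}
Page edges and legs of rank $0$ raise the label by at most $1/2$ and have price at least $1/2$. Higher legs raise it by at most $1$ and have price at least $1$. Higher page edges do not change it. A passage from $x$ ends at a flank or a copy of $x$, and every other passage raises the label by at most $1$. By Lemma~\ref{lem:cell}, no passage raises the label by more than its price. Hence the price of $P$ up to an old vertex is at least the label of that vertex. Note that $w\ne x$, since $P$ is not the intended path.

\emph{Case 1: $w$ is old.} If $w$ is a flank of $x$, then $y=x$. The price of $P$ is at least $2\beta/\lambda+\beta\lambda/2+h$, which exceeds $\beta\lambda+h$ because $\lambda<2$. Otherwise the price is at least $2+1+h-4/5$.

\emph{Case 2: $w$ is not old.} Then $P$ reaches $(p,y)$ by a passage from an old vertex $o$. If $y=x$, the passage has price more than $\beta$ and the next edge is unused, so the price of $P$ exceeds $\beta+1+h$. Let $y\neq x$. If $o$ is not a flank of $x$, the price up to $(p,y)$ is at least $3$, and the total is at least $3+h-4/5$.

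If $o$ is a flank of $x$, the price up to $(p,y)$ exceeds $2$, and $y$ is next to $x$ among the nodes of rank $0$. If $x$ is a left child, then $y$ is a right child, whose buyer has not arrived. So the total is at least $2+1+h-4/5$. If $x$ is a right child, the buyers of all left children in the segment have arrived. The second part of Lemma~\ref{lem:lateral} applies, and the total is at least $2+\frac12+h-\frac49>2.05+h$.
\end{proof}

\section{Existence of Expensive Arrival Sequences}\label{sec:arrivals}
In this section we schedule the arrivals so that all pages are bought down to level $D-1$. The first $k$ stages are simple.

\begin{lemma}\label{lem:early}
In a stage $j<k$, go through all nodes $x$ of rank $0$ in the balanced order, and for each $x$ let its $Q$ buyers arrive. Then every intended path is the unique best response.
\end{lemma}
\begin{proof}
At all times the loads of any two page edges of equal rank differ by at most $1$, and all legs are unused. From $(p,x)$, the intended path has price $1+h(p,x)$. Any other path pays at least $\beta$ to reach the spine. By Lemmas~\ref{lem:exit}(a) and~\ref{lem:lateral}, it then pays at least $1+h(p,x)-4/5$.
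\end{proof}

\subsection{Controlling the Heights}
Fix a stage $j\ge k$. A \emph{block} is the subtree of a node of rank $2J$. From left to right, the blocks receive \emph{types} $z\in\cQ$ in a fixed cyclic order. In each block and page the buyers will arrive in the balanced order of the block, which induces the balanced order on each segment.

We say that a state is \emph{described by} $(\theta,\nu)$ if the following holds in every page $q$ and every block of type $z$. A fraction $\theta(q,z)$ of the buyers of stage $j$ has arrived, and every port of stage $j$ holds $\nu(q,z)2^{J+s}\pm1$ controllers. We require that $0\le\nu\le3\mu$ and that all values of $\theta$ lie in an interval $[\theta_0,\theta_0+1/J]$ with $\theta_0\geq 0$. At the end of each stage, each of its ports will hold exactly $3\mu2^{J+s}$ controllers.

A bar denotes the average over $z\in\cQ$. Let
\[
a=1+3\mu(1-2^{k-j}),\qquad Y(q,z)=a+\bar\theta(q)+\nu(q,z),
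\]
\[
W_1=\sum_{t=1}^{J-1}\kappa^t,\qquad
W_2=\sum_{t=J}^{2J-1}\kappa^t\in[J/2,J],\qquad
W_3=\sum_{t=2J}^{j}\kappa^t\in[k/2,k].
\]

\begin{lemma}\label{lem:height}
In a state described by $(\theta,\nu)$, every node $y$ of rank $0$ in a block of type $z$ satisfies
\[
h(q,y)=\frac{W_1}{1+\theta_0}+\frac{W_2}{Y(q,z)}+\frac{W_3}{\bar Y(q)}\pm O(d^2).
\]
\end{lemma}
\begin{proof}
Let $e$ be the edge of rank $t\ge1$ above $(q,y)$. Its price is $\kappa^t/\delta$, where $\delta=(n_e+1)/2^t\ge1$. Replacing $\delta$ by a number $\delta'\ge1$ changes the price by at most $\min\{1,|\delta-\delta'|\}$. The contributions to $\delta$ are as follows.
\begin{itemize}
\item The buyers of earlier stages and the newcomer contribute exactly $1$. Controllers contribute nothing for $t<J$.
\item For $t\le2J$, the current buyers contribute $\theta(q,z)\pm2^{-t}$. For $J+s\le t\le2J$, the current controllers contribute $\nu(q,z)\pm2^{-J}$.
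\item For $t\ge2J$, there are $2^{t-2J}$ consecutive blocks below $e$, and each type occurs $2^{t-2J}/Q\pm1$ times. So the agents of the current stage contribute $\bar\theta(q)+\bar\nu(q)\pm O(2^{-J}+\mu Q2^{2J-t})$.
\item Let $t\ge J+s$ and $1\le i\le j-k$. The controllers of stage $j-i$ contribute exactly $3\mu2^{-i}$ if $i\le t-J-s$, and nothing if $i>t-J$. For each of the at most $s$ remaining values of $i$, at most one port lies below $e$. So earlier controllers contribute $a-1\pm O(\mu s2^{J+s-t})$.
\end{itemize}
We charge an error of $1$ to each rank $J,\dots,J+s-1$. For $t<2J$ we replace $\theta(q,z)$ by $\theta_0$ or $\bar\theta(q)$, with an error of at most $1/J$ per rank. The errors, each capped at $1$, sum to $O(s+\log(\mu Q)+D2^{-J})=O(d^2)$.
\end{proof}

\subsection{The Schedule}
Heights can only decrease, so we cannot afford to lower the pages one after another for each single block. Instead, we serve all blocks in parallel and let different types prefer different pages. We use the term with $W_2$ to add $-2b\langle q,z\rangle$ to the height, and the term with $W_3$ to add $b(\|q\|^2-2\langle q,u\rangle)$ for a varying vector $u$. The sum is minimized at $q=z+u$.

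\begin{lemma}\label{lem:late}
Every stage $j\ge k$ can be scheduled so that every intended path is the unique best response, and so that any two heights differ by $o(J)$ throughout.
\end{lemma}
\begin{proof}
Let $\cU=\{-2b,\dots,2b\}^d$, so that $|\cU|\le bQ$. Cut the balanced order of each block into $J$ equal portions. The stage has $J$ passes, and each pass has one round for each $u\in\cU$. Number the rounds $\tau=1,\dots,R$, where $R\le JbQ$.

In the round of $u$ in the $i$-th pass, some controllers arrive first. Then, in each block whose type $z$ satisfies $z+u\in\cQ$, the $i$-th portion of the buyers of page $z+u$ arrives. Thus each block meets each page once per pass, and we may take $\theta_0=(i-1)/J$. In one round, $\bar\theta(q)$ grows by at most $1/(JQ)$.

The controllers of round $\tau$ raise $\nu$ to the function $\nu_\tau$ for which $Y(q,z)=X_\tau+\alpha_\tau(q,z)+\gamma_\tau(q)$, where
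\[
X_\tau=a+\mu\Bigl(1+\frac\tau R\Bigr),\qquad
\alpha_\tau(q,z)=\frac{2b\langle q,z\rangle X_\tau^2}{W_2},\qquad
\gamma_\tau(q)=\frac{b(2\langle q,u\rangle-\|q\|^2)X_\tau^2}{W_3}.
\]
After round $R$, further controllers raise $\nu$ to $3\mu$. Let $\sigma=db^3$. Since $\mu\le X_\tau\le6\mu$ and $\cQ$ is symmetric, $\alpha=\alpha_\tau$ and $\gamma=\gamma_\tau$ satisfy
\begin{equation}\label{eq:small}
\bar\alpha=0,\qquad |\alpha|=O\Bigl(\frac{\sigma\mu^2}{J}\Bigr)=o(1),\qquad
|\gamma|=O\Bigl(\frac{\sigma\mu^2}{k}\Bigr)=O\Bigl(\frac{\sigma}{JQ}\Bigr).
\end{equation}

\emph{No controller has to leave.} By~\eqref{eq:small} we have $0\le\nu_\tau\le3\mu$. From one round to the next, $X_\tau$ grows by $\mu/R\ge b^4/(JQ)$. The change of $\alpha_\tau$ is $O(\sigma\mu/J)\cdot\mu/R$, and the changes of $\gamma_\tau$ and $\bar\theta$ are $O(\sigma/(JQ))$. All three are $o(\mu/R)$, so $\nu_{\tau+1}\ge\nu_\tau$.

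\emph{The controllers.} To raise $\nu$, move it along the straight line to its new value, and let controllers arrive one at a time to keep $\lfloor\nu(q,z)2^{J+s}\rfloor$ of them at each port. At both ends of the line, $Y$ has the form $X+\alpha(q,z)+\gamma(q)$ with $X\ge1$ and with $\alpha,\gamma$ as in~\eqref{eq:small}. Here the growth of $\bar\theta$ in the preceding round is absorbed into $\gamma$, and $\alpha=\gamma=0$ at the beginning and the end of the stage. This form is preserved under convex combinations. By Lemma~\ref{lem:height}, any two heights differ by
\[
O(J\max|\alpha|+k\max|\gamma|+d^2)=O(\sigma\mu^2)=o(J).
\]
So the state is flat, and Corollary~\ref{cor:flat} applies.

\emph{The buyers.} When the controllers of round $\tau$ have arrived, we have, dropping the index $\tau$,
\begin{align*}
\frac{W_2}{X+\alpha+\gamma}&=\frac{W_2}{X}-2b\langle q,z\rangle\pm O\Bigl(\frac{\sigma^2\mu}{J}+\frac{\sigma J}{k}\Bigr),\\
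\frac{W_3}{X+\gamma}&=\frac{W_3}{X}+b\|q\|^2-2b\langle q,u\rangle\pm O\Bigl(\frac{\sigma^2\mu}{k}\Bigr).
\end{align*}
Both errors are $o(1)$. By Lemma~\ref{lem:height}, there is a number $C_\tau$ such that in all blocks of type $z$
\begin{equation}\label{eq:square}
h(q,y)=C_\tau+b\|q-z-u\|^2-b\|z+u\|^2\pm O(d^2).
\end{equation}
The buyers of the round raise $Y$ by at most $1/(JQ)$. This changes the main terms in Lemma~\ref{lem:height} by $O(k/(JQ\mu^2))=O(1)$. So~\eqref{eq:square} also holds at the end of the round, and since heights only decrease, it holds in between. Hence any two heights differ by $O(\sigma)$. Moreover, within a block of type $z$, page $z+u$ is lower than every other page by at least $b-O(d^2)\ge2$. Now Lemma~\ref{lem:buyer} applies.
\end{proof}

We can now prove the lower bound for the first phase.

\begin{theorem}\label{thm:one}
$R_1(n)\ge\log^2 n\,/\,2^{O(\sqrt{\log\log n})}$.
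\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:early} and~\ref{lem:late}, all page edges of levels $0,\dots,D-1$ are bought. They cost $Q\sum_{i<D}\kappa^{-i}=Q(k-1)(\Lambda-1)$.

The spine and the drain edges connect all agents to $r$. The drain edges of the buyers' ports cost $3Q\sum_{i<k}\kappa^{-i}=O(Qk)=O(\Lambda)$. Those of the controllers' ports cost at most $3QD\Lambda2^{-s}\le3\Lambda$. So $\OPT=O(\Lambda)$, and the ratio is $\Omega(Qk)=k^2/2^{O(d)}$.

There are $O(\mu Q2^D)\le2^{CD}$ agents, for an absolute constant $C$. Given a large $n$, take the largest $d$ with $2^{CD}\le n$, and put the missing agents at $r$. Increasing $d$ by one multiplies $D$ by $2^{O(d)}$, so $k\ge\log n/2^{O(d)}$. Finally, $2^{d^2}\le k=O(\log n)$ gives $d=O(\sqrt{\log\log n})$.
\end{proof}

\section{Quality of Reachable Equilibria}\label{sec:equilibria}
After the last stage, the page edges are cheap only because their loads are huge. If most users move away, the others face high costs and are willing to pay for something new. We exploit this about $k$ times in a row, and each time we obtain new paths that cost almost as much as all the pages together.

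\subsection{Flooding}
We first record the standard fact that a crowd of agents makes edges practically free.

\begin{lemma}\label{lem:flood}
Consider an instance with at most $N$ agents, a tree $F$ that contains $r$, and a number $\omega>0$ such that every edge outside $F$ costs at least $3\omega(N+1)$. Subdivide the edges of $F$ into pieces of cost at most $\omega$. To \emph{flood} a vertex of $F$, let $\lceil c(F)/\omega\rceil$ additional agents arrive there. Suppose that every vertex is flooded after its parent in $F$. Then the additional agents take their paths in $F$. From a flooded vertex, the path in $F$ always has price at most $\omega$ and is the unique best response.
\end{lemma}
\begin{proof}
By induction, edges outside $F$ have load at most $N$, so their price is at least $3\omega$. Since $F$ is a tree, every other path from a vertex of $F$ to $r$ contains such an edge. The edges above flooded vertices have total price at most $\omega$. An arriving additional agent pays at most $\omega$ more for her first edge.
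\end{proof}

The subdivision does not affect any earlier arrival. After flooding, we may treat every flooded vertex as the root, provided that all comparisons have slack more than $\omega$.

\subsection{The Converter}
Let
\[
K=k^4,\quad M=K^2,\quad g=\lceil\ln^2M\rceil,\quad A=g^5,\quad T=Mg^2,\quad S=T-K,\quad \ell_t=M^{t/T}.
\]
In this subsection, $\tau$ and $t$ index the parts of a gadget, the \emph{converter}. It is attached to the rest of the graph at an \emph{entry} $v$ and a \emph{local root} $\rho$, and it has the following parts.
\begin{itemize}
\item \emph{Tracks.} For $0\le\tau\le K+1$, track $\tau$ is a path $\rho,(\tau,0),\dots,(\tau,S)$, on which $(\tau,t)$ has distance $\ell_t$ from $\rho$. For $1\le\tau\le K$ the track has a \emph{tail}: it continues in the same way to $(\tau,T)$, and then by an edge of cost $3$ to a vertex $B_\tau$.
\item \emph{Lift.} The lift is a path from $\rho$ to a vertex $L$ with $T$ edges of cost $g^3$. Each of its vertices except $\rho$ hosts one \emph{resident}.
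\item \emph{Batches.} Vertex $B_\tau$ hosts the $M$ agents of batch $\tau$. It has an edge of cost $A$ to $L$ and a \emph{feeder} of cost $3A/2$ to $v$.
\item \emph{Starters.} For each track $\tau$, a vertex with $8M$ starters has an edge of cost $A$ to $(\tau,0)$ and an edge of cost $2A$ to $\rho$.
\item \emph{Closers.} For $1\le\tau\le K$ and $S<t\le T$, a vertex with one closer has an edge of cost $A$ to $(\tau,t)$ and an edge of cost $A+2$ to $\rho$.
\item \emph{Workers.} There is an even and an odd team, each with workers $t=1,\dots,S$ at separate vertices. Worker $t$ has an edge of cost $A+\tau/M^2$ to $(\tau,t)$ for every $\tau$ of her team's parity. She also has an edge to $L$ of cost $A-\frac12\bigl(\Psi(S-t)+\Psi(S-t+M)\bigr)$, where
\[
\Psi(x)=g^3\sum_{i=1}^T\frac1{i+x+1}.
\]
\end{itemize}
Note that $\Psi(x)$ is the price of the lift if the residents and $x$ other agents use it. For $0\le x<S+M$ we have $g^3/3\le\Psi(x)\le g^4$. For $0\le x<S$ we have $\Psi(x)-\Psi(x+M)\ge g^3M/(6T)\ge4$. Let $x$ count the users of the lift other than the residents and worker $t$. Then her edge to $L$ and the lift together have price
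\begin{equation}\label{eq:lift}
\text{at least }A+2\ \text{ if }x\le S-t,\qquad\text{at most }A-2\ \text{ if }x\ge S-t+M.
\end{equation}

Suppose that track $\tau$ is used by its starters and by one agent from each of $(\tau,1),\dots,(\tau,t-1)$. Since $\ell_i-\ell_{i-1}\le\ell_i\ln M/T$, the price of the track from $(\tau,t)$ to $\rho$ is at most
\begin{equation}\label{eq:track}
\frac1{8M}+\frac{\ell_t\ln M}{T}\sum_{i=1}^T\frac1i\le\frac{\ell_t}{4M}\le\frac14 .
\end{equation}
An unused tail has price at least $\ell_T-\ell_S\ge K\ln M/(2g^2)\ge10A$.

The batches arrive first, before anything is flooded, and they use their feeders (see Section~\ref{sec:poa}). After $\rho$ is flooded, we \emph{prepare} the converter by the following arrivals. The starters join their tracks. The residents join the lift, starting next to $\rho$. The closers take their edges to $\rho$. The even team joins track $0$ and the odd team joins track $1$, each in the order $t=1,\dots,S$. Finally, we flood the starters' vertices along their edges to $\rho$.

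In the second phase, we \emph{run} the converter by the following moves for $\tau=1,\dots,K$. Before step~1, the two teams are on the tracks $\tau-1$ and $\tau$, and only the residents use the lift.
\begin{enumerate}
\item Batch $\tau$ moves to its edge to $L$ and the lift.
\item The team on track $\tau-1$ moves to the lift, in the order $t=S,\dots,1$. The starters of track $\tau-1$ move to their flooded path.
\item The closers of track $\tau$ join this track, in the order $t=S+1,\dots,T$.
\item Batch $\tau$ moves to track $\tau$.
\item The team on the lift joins track $\tau+1$, in the order $t=1,\dots,S$.
\end{enumerate}
At the end, the starters of the tracks $K$ and $K+1$ move to their flooded paths.

\begin{lemma}\label{lem:converter}
\begin{enumerate}
\item[(a)] All choices in the preparation are unique best responses. In a prepared converter, every path from $v$ to a flooded vertex has price at least $A+\Psi(0)$.
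\item[(b)] Suppose that during the run every agent who still uses a feeder pays at least $2A$, and that every path from $v$ to a flooded vertex that avoids the converter's edges has price at least $A+\Psi(0)$. Then all moves are strictly improving unique best responses.
\item[(c)] After the run, no agent of the converter can improve, whatever happens outside. The feeders are unused, and the used edges cost at least $KM$.
\end{enumerate}
With flooded vertices treated as the root, all comparisons have slack at least $M^{-2}$.
\end{lemma}
\begin{proof}
Call an edge \emph{long} if it lies neither on a track nor on the lift. It costs at least $A-g^4$. A long edge is \emph{blocked} if at most one other agent uses it, and then its price is at least $A/3$. The moves of the starters are covered by Lemma~\ref{lem:flood}. No other agent goes from $(\tau,0)$ to the starters' vertex: this edge costs $A$ and carries at most the $8M$ starters, who then also use the edge of cost $1$ to $\rho$. We now go through the kinds of agents.

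\emph{Arriving starters and residents.} A starter pays at most $A+1<2A$. Any other continuation from $(\tau,0)$ contains a blocked edge or an unused tail. A resident pays at most $g^4$, and all her other paths contain a blocked edge.

\emph{Workers and closers.} All their prescribed paths have price at most $A+2$. They pay their first edge in full. So we can discard every path that later contains a blocked edge or a whole unused tail.

Suppose that worker $t$ joins track $\tau$, in the preparation or in step~5. By~\eqref{eq:track}, she pays at most $A+\tau/M^2+\ell_t/(4M)\le A+1$. Her remaining options are the lift and the paths along the other tracks of her parity. The lift has price at least $A+2$ by~\eqref{eq:lift}. A later track has no higher loads, and its first edge costs at least $2/M^2$ more. An earlier track has lost its starters and workers, so its loads are at most $M+K$ and its price is at least $\ell_t/(2M)$. It is therefore worse by at least $1/(4M)-(K+1)/M^2\ge M^{-2}$.

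In step~2, worker $t$ finds the batch and $S-t$ workers on the lift. By~\eqref{eq:lift} she pays at most $A-2$, whereas every path that starts towards a track has price at least $A$. A path that continues from $L$ to $B_\tau$ has been discarded, because the feeder and the tail at $B_\tau$ are unused.

An arriving closer pays $A+2$. Through her track she would pay at least $A+3$ to reach $B_\tau$ or $(\tau,0)$. In step~3 she pays at most $A+1/4$ by~\eqref{eq:track}, and all other paths have price at least $A+2$.

\emph{Batches.} Consider the $i$-th agent in step~1. Her prescribed path has price $A/i+\Psi(i-1)\le A+\Psi(0)\le A+g^4$, which is less than her current cost. The following observations exclude all other paths.
\begin{itemize}
\item The feeders of earlier batches are unused and have price $3A/2$.
\item A path from $B_{\tau'}$ with $\tau'\ge\tau$ into the tail crosses the whole unused tail or uses both edges of a closer. Its price is at least $3A/2$.
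\item All long edges at $L$, except possibly the one to $B_\tau$, are unused. So a path that reaches $L$ is best continued along the lift, and reaching $L$ from a later batch has price at least $A$.
\item Leaving the converter at $v$ has price at least $A+\Psi(0)$ by assumption.
\end{itemize}
In addition, every path through $v$ pays at least $3A/(2M)$ for her own feeder, which gives the slack. Applied before the first move, the second and third observations also prove the bound in~(a).

In step~4 the prescribed path has price at most $3+1/4$ by~\eqref{eq:track}. Every other path, including the current one, contains the lift or a blocked edge, so its price is at least $g^3/3$.

\emph{The final state.} Every long edge that is not flooded now has at most one user. A batch agent pays at most $2$ and a resident at most $g^4$, and all their other paths contain a blocked edge. A closer pays at most $A+1$. Her other paths are her edge of cost $A+2$ and paths that we have discarded. A worker $t$ still pays at most $\ell_t/(4M)$ on her track, because the $S\ge8M$ workers replace the starters in~\eqref{eq:track}. As above, the lift and the earlier tracks are worse for her. Finally, the tracks $1,\dots,K$ are in use, and each costs more than $M$.
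\end{proof}

\subsection{Price of Anarchy of the Two-Phase Game}\label{sec:poa}
It remains to attach converters to the book. From now on we use the original, unscaled costs of the book.

\begin{theorem}\label{thm:two}
$R_2(n)\ge\log^3 n\,/\,2^{O(\sqrt{\log\log n})}$.
\end{theorem}
\begin{proof}
Let $m=KM$ be the number of batch agents in a converter, and let $I=\{D-k,\dots,D-3J\}$. For every $i\in I$, every page $q$ and every node of level $i-s$, let $x$ be the leftmost descendant of this node at level $i$. We add a converter \emph{of level $i$} with entry $v=(q,x)$, and we join its local root to the spine vertex $x$ by a drain edge of cost $3c_i$. All costs inside the converter are multiplied by
\[
\xi_i=\frac{k\,c_{i-s}}{4Am(s+3)}.
\]
Since $2^s\le k^3$ and $m=k^{12}$, we have $2A\xi_i\le c_{i+1}$. So a feeder costs at most $c_i$. As for ports, an unused drain edge is thus on no cheapest path from a vertex of the book, from a port or from a batch.

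Let $F$ be the tree that consists of the spine, all drain edges and the edges from the starters to the local roots. Without flooding there are $N=2^{O(D)}$ agents, and every edge costs at least $2^{-O(D)}$. So Lemma~\ref{lem:flood} applies with some $\omega=2^{-O(D)}$ that is smaller than all $\xi_iM^{-2}$. The total number of agents is then $2^{O(D)}$.

\emph{The first phase.} We run the stages $0,\dots,D-1$ as before, and then all batches arrive. Inside a converter, a path between two batches that avoids $v$ contains an unused tail or two unused edges of cost at least $A\xi_i$. So each batch agent reaches $v$ by her own feeder. In terms of stage $D-1$, the entries have rank at least $2J$. Hence the batches add at most $m2^{t-2J+1}$ users to a page edge of rank $t$. In the units of that stage, they change every height by at most $Dm2^{1-2J}=o(1)$. The state stays flat, and by Corollary~\ref{cor:flat} they go up their pages. Finally, we flood the spine and the drain edges, and we prepare all converters.

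\emph{The second phase.} All buyers and controllers sit at flooded vertices. First they move to their paths in $F$. Then we run the converters one after another, in order of decreasing level. We have to check the assumptions of Lemma~\ref{lem:converter}(b) for a converter of level $i$ with entry $v$.

The only remaining users of the pages are batch agents from converters of level at most $i$. Consider the ancestor of $v$ at level $i-s-t$, where $0\le t\le i-s$. At most $2^{t+1}+s$ such converters lie below it, so the edge above it has load less than $m(s+3)2^t$. Since $i-s\ge k$, the page path from $v$ has price at least
\[
\frac{c_{i-s}}{m(s+3)}\sum_{t=0}^{i-s}\kappa^t\ge\frac{k\,c_{i-s}}{2m(s+3)}=2A\xi_i .
\]
Its current users pay at least this much. Any other path from $v$ that avoids the converter leaves the levels $0,\dots,i$ of the page in one of three ways.
\begin{itemize}
\item It uses a leg, an edge to a port, or a page edge of level $i+1$. This edge is unused and costs at least $c_{i+1}\ge2A\xi_i$.
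\item It enters a converter of level $i$ that has been run. The feeder is unused and costs $3A\xi_i/2$.
\item It enters a prepared converter of level $i'\le i$. By Lemma~\ref{lem:converter}(a), it pays at least $(A+\Psi(0))\xi_{i'}\ge(A+\Psi(0))\xi_i$.
\end{itemize}
So all moves are improving best responses. By Lemmas~\ref{lem:flood} and~\ref{lem:converter}(c), the final state is a NE.

\emph{The costs.} There are $Q2^{i-s}$ converters of level $i$. We have $|I|\ge k/2$, and $\kappa^{-(i-s)}\ge\kappa^{2k}\Lambda=\Omega(\Lambda)$ for $i\in I$. Hence the NE costs at least
\[
\sum_{i\in I}Q2^{i-s}\xi_i\,m=\sum_{i\in I}\frac{Qk\,\kappa^{-(i-s)}}{4A(s+3)}=\Theta\Bigl(\frac{Qk^2\Lambda}{As}\Bigr).
\]
The lift, the edges at $L$, and the edges from the closers and starters to $\rho$ connect all agents of a converter to $\rho$. They cost $O(AT)\xi_i$. Summed over all converters, this is the above sum times $O(AT/m)=O(Ag^2/k^4)$, which is $O(\Lambda)$. The drain edges of the converters cost at most $3QD\Lambda2^{-s}\le3\Lambda$. With the bounds from the proof of Theorem~\ref{thm:one}, we get $\OPT=O(\Lambda)$.

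Since $A$ and $s$ are polynomial in $d$, the ratio is $k^3/2^{O(d)}$. We choose $d$ in terms of $n$ as in the proof of Theorem~\ref{thm:one}.
\end{proof}

Together with the upper bounds in~\eqref{eq:known}, our two theorems determine both exponents.

\begin{corollary}
$R_1(n)=(\log n)^{2-o(1)}$ and $R_2(n)=(\log n)^{3-o(1)}$.
\end{corollary}

\section{Conclusion}
We have shown that none of the three logarithmic factors in the bound of Charikar et al.~\cite{CKMNS} can be removed. One is due to online arrivals, one to fair cost sharing, and one to the subsequent best responses.

A gap of $2^{O(\sqrt{\log\log n})}$ remains in both phases. It stems mainly from the grid in our schedule, and we do not know whether the upper bounds are tight up to constants. Moreover, our instances use many vertices without agents, and the order of the moves is adversarial. It would be interesting to determine the two ratios when every vertex hosts an agent, or when the agents move in random order.

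\end{document}
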